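\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\def\bC{\mathbb C}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\gl{\mathfrak{gl}}
\def\one{\mathbf 1}
\def\ep{\epsilon}
\def\ot{\otimes}
\def\oh{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SQ}{SQ}
\DeclareMathOperator{\Vect}{Vect}
\def\VRM{\Vect(\bR^m)}
\def\meno{\medbreak\noindent}

\title[Equivalence of subquotients in higher dimensions]{The equivalence problem for modules of operators between tensor fields in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The differential operators between two irreducible tensor bundles over $\bR^m$ form a filtered module of the Lie algebra of vector fields, as do the pseudodifferential operators of non-integral order. For $m\ge3$ we classify the subquotients of these filtrations up to equivalence, for all bundles, weights, orders, and lengths. In lengths~3 and higher the only equivalence is conjugation, apart from the known family of second order operators between densities. In the critical length~2 there are exactly five exceptional families, and in one of them the equivalence classes are generically the orbits of a rational involution. For $m=2$ the answer for differential operators in lengths~3 and higher is the same, while length~2 remains open. The results on differential operators hold over every oriented manifold.
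\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

Write $\VRM$ for the Lie algebra of vector fields on $\bR^m$ with complex polynomial coefficients. Every finite dimensional irreducible $\gl_m$-module $V_\lambda$ gives rise to a {\em tensor field module\/} of $\VRM$,
$$ \F_\lambda := \bC[x_1,\ldots,x_m]\ot V_\lambda. $$
Densities, differential forms, vector fields, and symmetric tensors are examples. The differential operators from $\F_\lambda$ to $\F_\mu$ form a module $\D_{\lambda,\mu}$, in which the operators of order at most~$k$ form a submodule $\D^k_{\lambda,\mu}$. We study the subquotients
$$ \SQ^{k,l}_{\lambda,\mu} := \D^k_{\lambda,\mu}/\D^{k-l}_{\lambda,\mu}, $$
and their pseudodifferential analogs of non-integral order~$k$. We call $l$ the {\em length.}

The problem of deciding which of these modules are equivalent goes back to Duval and Ovsienko \cite{DO97}. They discovered that for $m\ge2$, the modules of second order operators on densities of degree~$b$ are all equivalent as long as $b\not=0,\oh,1$. Lecomte, Mathonet, and Tousset \cite{LMT96} showed that in higher orders the only equivalence is conjugation, that is, passage to adjoints. Lecomte and Ovsienko \cite{LO99} treated the subquotients of the same modules, and Mathonet \cite{Ma99} treated $\D^k_{\lambda,\mu}$ for densities of two different degrees. Outside of the setting of densities, Poncin \cite{Po04} found the intertwining maps between the modules of operators from forms to functions.

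On the line all tensor fields are densities. There the problem was studied in \cite{GO96, LO99, Ga00}, and then by Conley and Larsen \cite{CL15}, who allowed both degrees and the order to vary. They found that the critical length is~5, where the equivalence classes are cut out by pencils of conics and cubics. For the superline, see \cite{Co13}. It is pointed out in \cite{CL15} that for $m\ge2$ the problem was unsettled for general subquotients, even between densities. For arbitrary tensor field modules it is Problem~4 of Conley's survey \cite{Co09}.

In this article we solve the problem for all tensor field modules with irreducible fibers in every dimension $m\ge3$. No non-resonance or genericity hypothesis is needed. The answer has two parts.

In length $l\ge3$, a subquotient determines its order and, up to conjugation, both of its tensor field modules. The single exception is the family of modules $\D^2_{\lambda,\mu}$ between densities (Theorem~\ref{long}). Thus the phenomenon found in \cite{DO97} occurs for no other pair of tensor bundles. For differential operators this holds also for $m=2$.

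The critical length is $l=2$. Here there are five exceptional families (Theorem~\ref{two}). In four of them, almost all modules with the same symbols are equivalent. The fifth consists of second order operators from density-valued 1-forms to densities, taken modulo order zero. Its generic equivalence classes consist of exactly two conjugate pairs. For example, if $\Omega^p$ denotes the $p$-forms, then $\D^2/\D^0$ is the same module for operators
$$ \Omega^1\ot\Omega^m \to \Omega^0 \mbox{\quad as for operators\quad} \Omega^1\ot(\Omega^m)^{\ot2}\to\Omega^m. $$
We have not resolved length~2 in the plane.

The method of \cite{LO99, Ga00, CL15} is projective quantization, which breaks down at the resonant weights. We do not use it. Instead we pass to a dual module of jets along the diagonal of $\bR^m\times\bR^m$. Rajan's unique factorization theorem \cite{Ra04} then reduces the problem to 1-parameter families. In length $l\ge3$ we separate the members of such a family by a quadratic form, extracted from the product of two exponential vector fields with opposite frequencies. In length~2 we use the determinant of a pencil of triangular matrices. Expanding a product of vector fields in the frequency is an idea from the representation theory of vector fields on tori, where it underlies the differentiators of Billig and Futorny \cite{BF16}. Testing invariant operators on highest weight vectors goes back to Rudakov \cite{Ru74}.

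Section~\ref{Dfns} contains the definitions and the results we quote. The classification is stated and compared with earlier work in Section~\ref{Results}, and it is proven in Section~\ref{Proofs}. Section~\ref{Remarks} treats long pseudodifferential subquotients of integral order and lists what remains open.

\section{Definitions and background} \label{Dfns}

Throughout, $m\ge2$ and $\bN=\{0,1,2,\ldots\}$. We identify $\gl_m$ with the linear vector fields by $E_{ij}=x_i\partial_j$, and take the $E_{ij}$ with $i<j$ as raising operators. Let $e_1,\ldots,e_m$ be the standard basis of $\bC^m$, and set $\one:=\sum_i e_i$ and $|\lambda|:=\sum_i\lambda_i$. Weights are also viewed as linear forms: $\lambda(y):=\sum_i\lambda_iy_i$.

A weight $\lambda\in\bC^m$ is {\em dominant\/} if all $\lambda_i-\lambda_{i+1}$ lie in $\bN$, and {\em scalar\/} if it lies in $\bC\one$. For $\lambda$ dominant, $V_\lambda$ is the irreducible module with highest weight vector $v_\lambda$ of weight $\lambda$. The field $X=\sum_jX_j\partial_j$ acts on $\F_\lambda$ by
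$$ L_\lambda(X) := \sum_j X_j\partial_j+\sum_{i,j}(\partial_iX_j)E_{ij}, $$
where $E_{ij}$ acts on $V_\lambda$. It acts on operators by $T\mapsto L_\mu(X)\circ T-T\circ L_\lambda(X)$. The module $\F_{b\one}$ consists of the $b$-densities, and $\F_{e_1+b\one}$ of the 1-forms with values in $b$-densities.

To define pseudodifferential operators we admit complex powers of $\partial_1$, which amounts to working microlocally at the covector $dx_1$. For $k\in\bC$, let $\Psi^k_{\lambda,\mu}$ be the space of formal sums
$$ \sum_\beta f_\beta\,\partial^\beta, \qquad f_\beta\in\bC[x]\ot\Hom(V_\lambda,V_\mu), \quad \beta\in\bC\times\bN^{m-1}, \quad |\beta|\in k-\bN, $$
with finitely many terms of each order $|\beta|$. It is a $\VRM$-module by the Leibniz rule. For $m=1$ this is the definition used in \cite{CL15}. We set
$$ \SQ^{k,l}_{\lambda,\mu} := \begin{cases} \D^k_{\lambda,\mu}/\D^{k-l}_{\lambda,\mu} & \mbox{if $k\in\bN$ and $1\le l\le k+1$,}\\[2pt] \Psi^k_{\lambda,\mu}/\Psi^{k-l}_{\lambda,\mu} & \mbox{if $k\not\in\bZ$ and $l\ge1$.} \end{cases} $$

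\meno{\bf Question.} When are $\SQ^{k,l}_{\lambda,\mu}$ and $\SQ^{k',l'}_{\lambda',\mu'}$ equivalent as $\VRM$-modules?

\medbreak
Put $\lambda^\dagger:=(1-\lambda_m,\ldots,1-\lambda_1)$, so that $V_{\lambda^\dagger}=V_\lambda^*\ot V_\one$. The adjoint map $f\partial^\beta\mapsto e^{\pi i|\beta|}\partial^\beta\circ f^*$ is an equivalence from $\SQ^{k,l}_{\lambda,\mu}$ to $\SQ^{k,l}_{\mu^\dagger,\lambda^\dagger}$.

\meno{\bf Definition.} The {\em conjugate\/} of the pair $(\lambda,\mu)$ is $(\mu^\dagger,\lambda^\dagger)$. Its {\em twist\/} by $t\in\bC$ is $(\lambda+t\one,\mu+t\one)$.

\medbreak
The following parameters are adapted to these two operations:
\begin{gather*}
\nu:=\mu^\dagger, \qquad a:=k-l+1, \qquad b:=\lambda_m, \qquad c:=\nu_m, \\
p:=\lambda_1-\lambda_m, \qquad q:=\nu_1-\nu_m, \qquad w:=b+c, \qquad d:=b-c.
\end{gather*}
Conjugation exchanges $\lambda$ and $\nu$. Twisting replaces $(\lambda,\nu)$ by $(\lambda+t\one,\nu-t\one)$, and so it fixes $p$, $q$, and $w$. The numbers $p$ and $q$ lie in $\bN$, and the lowest order $a$ is never a negative integer. Primes will always refer to the second of two modules being compared.

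We quote two facts about finite dimensional modules.

\begin{thm} \label{Rajan} \cite{Ra04}
If two tensor products of non-trivial finite dimensional irreducible modules of a complex simple Lie algebra are equivalent, then they have the same factors up to order.
\end{thm}

The second concerns Pieri's rule. Write $S^j:=V_{je_1}$ for $j\in\bN$. Then $S^1\ot V_\alpha$ and $(S^1)^*\ot V_\alpha$ are the sums of those $V_{\alpha+e_i}$, respectively $V_{\alpha-e_i}$, whose weights are dominant.

\begin{lemma} \label{Pieri}
The composition of projections
$$ S^1\ot S^1\ot V_\alpha\to S^1\ot V_{\alpha+e_i}\to V_{\alpha+e_i+e_j} $$
is non-zero on $S^2\ot V_\alpha$ unless $j=i+1$ and $\alpha_i=\alpha_j$.
\end{lemma}

By Schur-Weyl duality, this follows from Young's seminormal form (see \cite{OV96}). The relevant diagonal entry of the transposition of the two new boxes is the reciprocal of the difference of their contents, and it is $-1$ only if the boxes lie in one column.

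\section{Results} \label{Results}

All proofs are postponed to Section~\ref{Proofs}.

\subsection{Length $l=1$}
We begin with the conditions imposed by the symbols alone. They answer the question in length~1.

\begin{prop} \label{symbols}
Equivalent subquotients have the same length. Moreover:
\begin{enumerate}
\item[(i)] For $k\in\bN$, $\SQ^{k,1}_{\lambda,\mu}\cong\SQ^{k',1}_{\lambda',\mu'}$ if and only if $k'\in\bN$, the multisets $\{ke_1,\lambda,\nu\}$ and $\{k'e_1,\lambda',\nu'\}$ agree modulo $\bC\one$, and $k+|\lambda+\nu|=k'+|\lambda'+\nu'|$.
\item[(ii)] Suppose that $l\ge2$ or $k\not\in\bZ$. If\/ $\SQ^{k,l}_{\lambda,\mu}\cong\SQ^{k',l}_{\lambda',\mu'}$, then $k'=k$ and $(\lambda',\mu')$ is a twist of $(\lambda,\mu)$ or of its conjugate. For $l=1$ the converse holds.
\end{enumerate}
\end{prop}

After conjugating as needed, we are therefore left with the following situation.

\meno{\bf Standing assumption.} The pair $(\lambda',\mu')$ is the twist of $(\lambda,\mu)$ by $t$, the two pairs are neither equal nor conjugate, and $p\ge q$.

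\subsection{Length $l=2$}

\begin{thm} \label{two}
Let $m\ge3$. Under the standing assumption, $\SQ^{k,2}_{\lambda,\mu}$ and $\SQ^{k,2}_{\lambda',\mu'}$ are equivalent if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda$ and $\nu$ are scalar, $k\not=1$, $b\not=c$, and $b'\not=c'$.
\item[(ii)] $\lambda$ and $\nu$ are scalar, $k=1$, and neither $(b,c)$ nor $(b',c')$ is $(0,0)$.
\item[(iii)] $\nu$ is scalar, $\lambda$ is not, $k=1$, and $cc'\not=0$.
\item[(iv)] $\lambda-e_1$ and $\nu-e_1$ are scalar, $k=1$, $bc(b-c)\not=0$, and $b'c'(b'-c')\not=0$.
\item[(v)] $\lambda-e_1$ and $\nu$ are scalar, $k=2$, $b\not\in\{2c,3c\}$, and
$$ 2bb'=(b+c)^2\not=0. $$
\end{enumerate}
\end{thm}

For $\lambda=\mu=b\one$ we have $c=1-b$, and Part~(i) is the result of \cite{LO99} that only the half-densities are special. Part~(iii) concerns first order operators with values in densities, and Part~(iv) concerns first order operators from weighted 1-forms to weighted vector fields.

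Part~(v) gives the involution $b\mapsto w^2/2b$ on each line of twists with $w\not=0$. The example in the introduction is $(b,c)=(1,1)$, $(b',c')=(2,0)$. For $k\ge3$ and for $k\not\in\bZ$, only densities have exceptional equivalences.

\subsection{Lengths $l\ge3$}
Here the invariants are the quadratic forms
\begin{equation} \label{Q}
Q_j(y):=j(j-1)\,y_1^2+4j\,y_1\,(\lambda+\nu)(y)+12\,\lambda(y)\,\nu(y), \qquad j=a,\ldots,k-2,
\end{equation}
each taken up to a non-zero scalar. Note that
\begin{equation} \label{Qvalue}
Q_j(e_1-e_m)=j(j-1)+4j(p+q)+12pq.
\end{equation}

\begin{thm} \label{long}
Let $m\ge2$ and $l\ge3$. If $m=2$, $l=3$, and $k\not\in\bZ$, assume that~(\ref{Qvalue}) is non-zero at $j=k-2$. Under the standing assumption, $\SQ^{k,l}_{\lambda,\mu}$ and $\SQ^{k,l}_{\lambda',\mu'}$ are equivalent if and only if $(k,l)=(2,3)$, $\lambda$ and $\nu$ are scalar, and
$$ bc(b-c)\not=0, \qquad b'c'(b'-c')\not=0. $$
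\end{thm}

At $c=1-b$ the excluded values are the degrees $0$, $\oh$, and $1$ of \cite{DO97}. The classification results of \cite{LMT96, Ma99} are among the cases of scalar weights with $l=k+1$, and those of \cite{LO99} are among the cases $\lambda=\mu\in\bC\one$.

For $m=1$ the form $Q_{k-2}$ reduces to a single number, which is $-B_{n+2,n}$ in the notation of \cite{CL15}. Only the vanishing of a number is invariant under scaling, whereas a form in several variables retains its moduli. This accounts for the drop in the critical length.

\begin{cor} \label{full}
For $m\ge2$, the modules $\D_{\lambda,\mu}$ and $\D_{\lambda',\mu'}$ are equivalent if and only if $(\lambda,\mu)$ and $(\lambda',\mu')$ are equal or conjugate.
\end{cor}

\subsection{Manifolds}
Let $M$ be an oriented smooth manifold of dimension $m$. Each $V_\lambda$ defines a complex vector bundle over $M$. Hence for $k\in\bN$ there is a sheaf $\SQ^{k,l}_{\lambda,\mu}(M)$ of subquotients of smooth differential operators, on which the sheaf of vector fields acts.

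\begin{prop} \label{manifolds}
The sheaves of modules $\SQ^{k,l}_{\lambda,\mu}(M)$ and $\SQ^{k',l'}_{\lambda',\mu'}(M)$ are isomorphic if and only if the corresponding $\VRM$-modules are equivalent.
\end{prop}

\section{Proofs} \label{Proofs}

\subsection{Jets along the diagonal}
For $j\in\bN$, realize $S^j$ as the homogeneous polynomials of degree $j$ in $z=(z_1,\ldots,z_m)$. For $j\not\in\bZ$, let $S^j$ be the span of the $z^\beta$ with $\beta\in\bC\times\bN^{m-1}$ and $|\beta|=j$. In both cases $E_{ir}$ acts by $z_i\partial_{z_r}$. Define
$$ N_j:=S^j\ot V_\lambda\ot V_\nu, \qquad N:=N_a\oplus N_{a+1}\oplus\cdots\oplus N_k, \qquad J:=\bC[x]\ot N. $$
Let $X$ act on $J$ by $L(X):=X^{(1)}+X^{(2)}$, where
\begin{equation} \label{action} \begin{aligned}
X^{(1)} &:= \sum_j X_j(x+z)\,\partial_{z_j}+\sum_{i,j}(\partial_iX_j)(x+z)\,E_{ij}|_{V_\lambda}, \\
X^{(2)} &:= \sum_j X_j(x)\,(\partial_{x_j}-\partial_{z_j})+\sum_{i,j}(\partial_iX_j)(x)\,E_{ij}|_{V_\nu}.
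\end{aligned} \end{equation}
The sum does not lower the degree in $z$, and we discard the terms of degree beyond~$k$. For $k\in\bN$, $J$ is the subquotient $I^a/I^{k+1}$ of $\F_\lambda\ot\F_\nu$, where $I^j$ consists of the sections vanishing to order $j$ on the diagonal.

\begin{lemma} \label{jets}
\begin{enumerate}
\item[(i)] The maps $J\to J'$ commuting with the affine vector fields are the constant coefficient operators $\phi(\partial_x)$, where $\phi(\eta)=\sum_r\phi_r(\eta)$ is a finite sum and $\phi_r(\eta)$ is the value at $\eta^r$ of a $\gl_m$-map $S^r\ot N\to N'$. Such a map is bijective if and only if $g:=\phi_0$ is bijective.
\item[(ii)] Two subquotients are equivalent if and only if the corresponding modules $J$ and $J'$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\partial_i$ acts on $J$ as $\partial_{x_i}$, and $\gl_m$ acts by the tensor product action. A map commuting with the $\partial_{x_i}$ is determined by its composition with evaluation at $x=0$, so it is a formal series $\sum_r\phi_r(\partial_x)$. It commutes with $\gl_m$ if and only if all the $\phi_r$ are equivariant.

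The Euler field acts on $N_j$ by $j+|\lambda+\nu|$, and $\phi_r(\eta)$ raises its eigenvalue by $r$. Hence the sum is finite, and $\phi$ is bijective if $g$ is. Conversely, $g$ is the restriction of $\phi$ to the translation invariants $N$. This proves~(i), and the same argument applies to the subquotients themselves.

For~(ii), pair $\partial^\beta$ with $z^\beta$ to give $\prod_i\Gamma(\beta_i+1)$, and with all other monomials to give zero. Together with the contraction $\Hom(V_\lambda,V_\mu)\ot V_\lambda\ot V_\nu\to V_\one$, this identifies $N$ with the restricted dual of the constant coefficient part of $\SQ^{k,l}_{\lambda,\mu}$. Its weight spaces are finite dimensional.

By the Leibniz rule, the formal adjoints of $T\mapsto T\circ L_\lambda(X)$ and $T\mapsto L_\mu(X)\circ T$ are $X^{(1)}$ and $-X^{(2)}$. Equivalences are differential operators whose coefficients carry weight spaces to weight spaces. They therefore have formal adjoints, and these are again equivalences.
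\end{proof}

\begin{proof}[Proof of Proposition~\ref{symbols}]
An equivalence gives $N\cong N'$. The Euler eigenvalues then show that $l=l'$ and $N_{a+i}\cong N'_{a'+i}$ for all $i$. Also, $N$ is finite dimensional exactly when $k\in\bN$. For $l=1$ the module $J$ depends only on the $\gl_m$-module $N$, so Part~(i) follows from Theorem~\ref{Rajan} applied to $\mathfrak{sl}_m$. The last sentence of Part~(ii) is now clear as well.

If $k\in\bN$ and $l\ge2$, then $\dim N_{a+1}/\dim N_a=(a+m)/(a+1)$ determines $a$. If $k\not\in\bZ$, then the character of $N_a$ is
$$ e^{ae_1}\,\mathrm{ch}(V_\lambda\ot V_\nu)\prod_{i>1}(1-e^{e_i-e_1})^{-1}. $$
This determines $a$ because $\mathrm{ch}(V_\lambda\ot V_\nu)$ is symmetric. In both cases we may cancel the character of $S^a$ to obtain $V_\lambda\ot V_\nu\cong V_{\lambda'}\ot V_{\nu'}$. Now apply Theorem~\ref{Rajan} and compare central characters.
\end{proof}

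From here through the proof of Theorem~\ref{long}, the standing assumption is in force. We identify $N'$ with $N$ as a $\gl_m$-module and put $\delta:=\lambda-\nu$. Thus
$$ \delta'=\delta+2t\one, \qquad \delta'\not=\pm\delta. $$

Let $\xi$ be a linear form and $u$ a constant vector. Write $\rho_0$, $\rho_1$, and $\rho_2$ for the actions of $\sum\xi_iu_jE_{ij}$ on the three tensor factors of $N$, and set
$$ \rho:=\rho_0+\rho_1+\rho_2, \qquad \ep:=\rho_1-\rho_2. $$
Then $\rho'=\rho$ and $\ep'=\ep+2t\,\xi(u)$. We define $\ep(Y)$ for all $Y\in\gl_m$ by linearity. As an operator on $N$, $\xi$ means multiplication by $\xi(z)$.

By~(\ref{action}), the field $\oh\xi(x)^2\partial_u$ acts on $J$ as
$$ \oh\xi(x)^2\partial_u+\xi(x)\rho+\xi\,(\oh\rho_0+\rho_1). $$
For $m\ge2$, these fields and the affine fields generate $\VRM$. If $\phi$ is as in Lemma~\ref{jets}(i) and $X$ is quadratic, then $\phi L(X)-L'(X)\phi$ commutes with translations. It therefore suffices to test it on $e^{\eta(x)}N$ at $x=0$. Thus $\phi$ is a $\VRM$-map if and only if
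\begin{equation} \label{master}
\oh\eta(u)\,\partial_\xi^2\phi(\eta)+\partial_\xi\phi(\eta)\,\rho+\phi(\eta)\,\xi\,(\oh\rho_0+\rho_1)=\xi\,(\oh\rho_0+\rho_1')\,\phi(\eta)
\end{equation}
for all $\xi$, $\eta$, and $u$, where $\partial_\xi$ differentiates in $\eta$. Since $\oh\rho_0+\rho_1=\oh(\rho+\ep)$, putting $T(\xi)=\xi g-g\xi-2\phi_1(\xi)$ gives the following criterion.

\begin{lemma} \label{criterion}
For $l=2$, $J$ and $J'$ are equivalent if and only if there are $\gl_m$-automorphisms $g_0$ of $N_a$ and $g_1$ of $N_{a+1}$, and a $\gl_m$-map $T:S^1\ot N_a\to N_{a+1}$, such that for all $\xi$ and $u$,
\begin{equation} \label{C}
g_1\,\xi\,\ep-\xi\,\ep'g_0=T(\xi)\,\rho.
\end{equation}
\end{lemma}

\subsection{Length~2: reduction to symmetric tensors}
Suppose that~(\ref{C}) holds. Consider the top eigenspace of $E_{11}$ in $N_a$. On it the $E_{1j}$ with $j>1$ act by zero in each tensor factor. Therefore the coefficients of $\xi_1^2u_1$ and $\xi_1\xi_iu_j$, $i,j>1$, give on this eigenspace
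\begin{equation} \label{Levi}
g_1z_1\ep(Y)-z_1\ep'(Y)g_0=T(z_1)Y, \qquad Y\in\gl_1\oplus\gl_{m-1}.
\end{equation}

The vector $v_j:=z_1^j\ot v_\lambda\ot v_\nu$ spans its weight space in $N_j$. Hence $g_0$ and $g_1$ multiply $v_a$ and $v_{a+1}$ by non-zero scalars $\gamma_0$ and $\gamma_1$. Let $\alpha:=ae_1+\lambda+\nu$ be the weight of $v_a$. Applying~(\ref{Levi}) to $v_a$ with $Y$ diagonal yields
\begin{equation} \label{top}
\gamma_1\delta-\gamma_0\delta'\in\bC\alpha.
\end{equation}

\meno{\em Parts (i), (ii), and (iii) of Theorem~\ref{two}.} Let $\lambda$ and $\nu$ be scalar, so that $\ep=d\,\xi(u)$. If $dd'\not=0$, then $(g_0,g_1,T)=(d,d',0)$ solves~(\ref{C}). If $a\not=0$ or $w=0$, then~(\ref{top}) gives $\gamma_1d=\gamma_0d'$. As $d\not=d'$, the condition $dd'\not=0$ is then also necessary. If $a=0$ and $w\not=0$, then $\rho=w\,\xi(u)$, and~(\ref{C}) can always be solved for $T$. This gives~(i) and~(ii).

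Next let $a=0$, with $\nu$ scalar and $\lambda$ not scalar. Here $\ep=\rho-2c\,\xi(u)$, and~(\ref{top}) gives $\gamma_1c=\gamma_0c'$. Thus $cc'\not=0$ is necessary. It is sufficient, as we may take $g_0=c$, $g_1=c'$, and $T(\xi)=(c'-c)\xi$. This gives~(iii).

\begin{lemma} \label{reduction}
If~(\ref{C}) holds and $(a,q)\not=(0,0)$, then $\lambda=pe_1+b\one$ and $\nu=qe_1+c\one$.
\end{lemma}

\begin{proof}
As $t\not=0$, (\ref{top}) shows that $\alpha$ and $\delta$ are linearly dependent modulo $\bC\one$. Hence so are $\lambda+\oh ae_1$ and $\nu+\oh ae_1$. Neither of these is scalar, because $p\ge q$, $(a,q)\not=(0,0)$, and $a$ is not a negative integer. Thus if the lemma fails, there is an $i\ge2$ for which both
$$ p_i:=\lambda_i-\lambda_{i+1} \mbox{\quad and\quad} q_i:=\nu_i-\nu_{i+1} $$
are positive. Put $\kappa:=(p_i-q_i)/(p_i+q_i)$ and $\omega:=e_i-e_{i+1}$. Then
$$ \delta=\kappa\alpha+\sigma\one, \qquad \delta'=\kappa\alpha+\sigma'\one $$
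for some $\sigma\not=\sigma'$, and~(\ref{top}) becomes $\gamma_1\sigma=\gamma_0\sigma'$.

The weights $\one$, $\omega$, and $\alpha$ are linearly independent. Otherwise $\lambda+\oh ae_1$ would be congruent to $\oh p_i\omega$ modulo $\bC\one$. Comparing coordinates $i-1$ and $i$ then contradicts dominance if $i>2$, and makes $a$ a negative integer if $i=2$.

Let $f:=E_{i+1,i}$. The weight space of $N_j$ containing $fv_j$ has as a basis $fv_j$ and
$$ \hat v_j:=z_1^j\ot(q_i\,fv_\lambda\ot v_\nu-p_i\,v_\lambda\ot fv_\nu), $$
and $\hat v_j$ spans the kernel of $E_{i,i+1}$ in it. Thus $g_0$ and $g_1$ multiply $\hat v_a$ and $\hat v_{a+1}$ by scalars $\hat\gamma_0$ and $\hat\gamma_1$. Modulo $\bC fv_a$ we have, for $y$ diagonal,
$$ \ep(E_{i,i+1})\hat v_a=2p_iq_iv_a, \qquad \ep(f)v_a\equiv\frac{2\hat v_a}{p_i+q_i}, \qquad \ep(y)\hat v_a\equiv(\delta+\kappa\omega)(y)\,\hat v_a. $$

Insert these into~(\ref{Levi}), using that $z_1$ and $T(z_1)$ commute with $\gl_{m-1}$. The first two give $\hat\gamma_0=\gamma_1$ and $\hat\gamma_1=\gamma_0$. The third then gives
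$$ \gamma_0(\sigma\one+2\kappa\omega)-\gamma_1(\sigma'\one+2\kappa\omega)\in\bC(\alpha-\omega), $$
that is, $\gamma_0\sigma=\gamma_1\sigma'$ and $\kappa(\gamma_0-\gamma_1)=0$. Since $\sigma\not=\sigma'$, we have $\gamma_0\not=\gamma_1$. Therefore $\kappa=0$ and $\sigma'=-\sigma$, which contradicts $\delta'\not=-\delta$.
\end{proof}

\subsection{Length~2: symmetric tensors}
It remains to prove Theorem~\ref{two} when
$$ \lambda=pe_1+b\one, \qquad \nu=qe_1+c\one, \qquad p\ge1, \qquad (a,q)\not=(0,0). $$
In this subsection we assume~(\ref{C}) and show that $(a,p,q)$ is $(0,1,1)$ or $(1,1,0)$. These two cases are completed in Section~\ref{Exceptions}. Put $n:=a+p+q$, which is non-zero.

We have $N_j=S^j\ot S^p\ot S^q\ot V_{w\one}$. Realize the symmetric powers in three sets of variables $z=z^{(0)}$, $z^{(1)}$, and $z^{(2)}$, and let $\theta_i:=\xi(z^{(i)})\partial^{(i)}_u$. Then
$$ \rho=\theta_0+\theta_1+\theta_2+w\,\xi(u), \qquad \ep=\theta_1-\theta_2+d\,\xi(u). $$
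Consequently,
\begin{equation} \label{Phi}
\Phi:=\xi\,(w\ep-d\rho)=\xi\sum_{i=0}^2h_i\theta_i, \qquad (h_0,h_1,h_2):=(c-b,\ 2c,\ -2b).
\end{equation}

Let $N_j^\circ$ consist of the elements involving only the first two variables of each set. It is a sum of weight spaces, so $g_0$ and $g_1$ preserve $N^\circ_a$ and $N^\circ_{a+1}$. Since $m\ge3$, we may take $u=e_3$ in~(\ref{C}). This gives, for all $\xi$,
\begin{equation} \label{third}
d\,g_1\xi-d'\xi g_0=w\,T(\xi) \mbox{\quad on $N_a^\circ$.}
\end{equation}

To compute in $N_j^\circ$, set $z_1^{(i)}=1$ and $z_2^{(i)}=s_i$. Then $N_j^\circ$ becomes the space of polynomials in $s_0,s_1,s_2$ of degrees at most $j,p,q$, with no bound in $s_0$ if $j\not\in\bZ$. Its weight spaces are its homogeneous components. On a factor $S^r$ with variable $s$,
$$ E_{11}=r-s\partial_s, \qquad E_{22}=s\partial_s, \qquad E_{12}=\partial_s, \qquad E_{21}=s(r-s\partial_s). $$
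The operators $z_1$ and $z_2$ from $N_a^\circ$ to $N_{a+1}^\circ$ are multiplication by $1$ and $s_0$.

\meno{\bf The case $w\not=0$.}
Take $\xi$ and $u$ supported on the first two coordinates. Eliminating $T$ by~(\ref{third}) gives $g_1\Phi=\Phi'g_0$ on $N_a^\circ$. Let $B$ be the coefficient of $\xi_1\xi_2u_2$ in $\Phi$, and let $U$ be the sum of $B$ and the coefficient of $\xi_1^2u_1$. Then
$$ B=\sum_ih_i(s_0+s_i)\partial_{s_i}, \qquad U=H+s_0\sum_ih_i\partial_{s_i}, $$
where $H:=ah_0+ph_1+qh_2=w(p-q)-nd$, and
\begin{equation} \label{pencil}
g_1B=B'g_0, \qquad g_1U=U'g_0.
\end{equation}

In degree~0 this says that $H$ and $H'$ vanish together. They are distinct, so neither vanishes. Put $r_i:=h_i/H$, $P:=a+2p$, and $R:=a+2q$. Then $PR\not=0$, and
$$ 2r_0=r_1+r_2, \qquad Pr_1+Rr_2=2, \qquad r_1-r_2=2w/H. $$
It follows that
\begin{equation} \label{distinct}
r_1'\not=r_1, \qquad r_2'\not=r_2, \qquad (r_1',r_2')\not=(r_2,r_1).
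\end{equation}
Indeed, either of the first two equalities would give $H'=H$. The last would give $p=q$ and $H'=-H$, and so $\delta'=-\delta$.

Suppose that $a\not\in\bZ$ or $j\le a$. Then the degree~$j$ components of $N_a^\circ$ and $N_{a+1}^\circ$ have the same monomial basis. Ordered by the exponent of $s_0$, this basis makes $B$ and $U$ triangular. The diagonal entry of $(B-\zeta U)/H$ at $s_0^{i_0}s_1^{i_1}s_2^{i_2}$ is
\begin{equation} \label{diagonal}
(2i_0r_0+i_1r_1+i_2r_2)-\zeta\,(1+i_0r_0).
\end{equation}
By~(\ref{pencil}), the product of these entries is proportional to its primed counterpart. So when no entry is identically zero, the two multisets of roots in $\bC\cup\{\infty\}$ agree. In degree~1 no entry is identically zero, and the roots are
$$ \tau:=\frac{2r_0}{1+r_0}, \qquad r_1, \qquad \mbox{and, if $q\ge1$,}\quad r_2. $$
We will use the fact that a M\"obius transformation exchanging two distinct points has trace zero.

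\meno{\em (a) $a$ a positive integer and $q\ge1$.} The multisets $\{\tau,r_1,r_2\}$ and $\{\tau',r_1',r_2'\}$ agree. By~(\ref{distinct}), after exchanging the two modules if necessary,
$$ r_1'=r_2, \qquad r_2'=\tau, \qquad \tau'=r_1, \qquad r_2'\not=r_1. $$
Thus $x\mapsto2(x+r_2)/(x+r_2+2)$ exchanges $r_1$ and $r_2'$. This forces $r_2=-4$ and $(r_1-2)(r_2'-2)=-4$. Substituting $r_1=(2+4R)/P$ and $r_2'=(2+4P)/R$ gives
$$ (1+2R-P)(1+2P-R)=-PR. $$
Since $P$ and $R$ have the same parity, this is impossible modulo~2.

\meno{\em (b) $a\not\in\bZ$ and $q\ge1$.} In all large degrees $j$, the roots are the finite numbers
$$ 2+\frac{i_1r_1+i_2r_2-2}{1+(j-i_1-i_2)r_0}, \qquad 0\le i_1\le p, \quad 0\le i_2\le q. $$
The root with $i_1=i_2=0$ agrees with one fixed primed root for infinitely many $j$, and hence identically in $j$. If $r_0\not=0$, comparing poles gives $r_0'\not=0$ and $1/r_0'-1/r_0\in\bN$. By symmetry we conclude that $r_0'=r_0$ in all cases. Then $\tau'=\tau$, so $\{r_1,r_2\}=\{r_1',r_2'\}$, contrary to~(\ref{distinct}).

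\meno{\em (c) $q=0$.} Here $a\not=0$ and $ar_0+pr_1=1$, so $r_0'\not=r_0$. Degree~1 gives $r_1'=\tau$ and $r_1=\tau'$. Thus
$$ x\mapsto\frac{(1-2p)x+1}{ax+a} $$
exchanges $r_0$ and $r_0'$, and so $a=2p-1$.

Suppose that $p\ge2$. As $\tau$ is finite, $r_0\not=-1$, and the roots in degree~2 are $4r_0/(1+2r_0)$, $1/p$, and $2r_1$. Since $r_1'\not=r_1$, we get $4r_0/(1+2r_0)=2r_1'=2\tau$, which forces $r_0=0$. By symmetry $r_0'=0$, a contradiction. Hence $(a,p,q)=(1,1,0)$.

\meno{\em (d) $a=0$, and $q=1$ or $p=q$.} The degree~1 components of $N_0^\circ$ and $N_1^\circ$ have dimensions~2 and~3. In the second, $g_1$ preserves the line through $E_{21}1=s_0+ps_1+qs_2$. The determinant of this vector together with the images of $s_1$ and $s_2$ under $(U+\zeta B)/H$ is
$$ \zeta\,(r_1+r_2-1-nr_1r_2)+\zeta^2(1-n)\,r_1r_2. $$
By~(\ref{pencil}), it follows that
\begin{equation} \label{vector}
(1-r_1'-r_2',\ r_1'r_2') \mbox{\quad is a non-zero multiple of\quad} (1-r_1-r_2,\ r_1r_2).
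\end{equation}
If $p>q=1$, the latter vector is $r_1\,(p-1,\,1-pr_1)$, so $r_1'=r_1$. If $p=q\ge2$, it is $(1-1/p,\,r_1r_2)$, so $\{r_1,r_2\}=\{r_1',r_2'\}$. Both contradict~(\ref{distinct}), leaving only $(a,p,q)=(0,1,1)$.

\meno{\em (e) $a=0$ and $p>q\ge2$.} Now $N_0$ is the sum of the modules of highest weights $(n-i)e_1+ie_2+w\one$, $0\le i\le q$. Let $\beta$ be the weight with $i=2$. The module $V_{\beta+e_3}$ occurs once in $N_1=S^1\ot N_0$, namely in $S^1\ot V_\beta$.

Let $\ep_\beta$ be the diagonal block of $\ep$ on $V_\beta$. Restrict~(\ref{C}) to $V_\beta$ and project to $V_{\beta+e_3}$. We obtain scalars $x_0,x_1\not=0$ and $x_2$ such that, with
$$ Z:=x_1\ep_\beta-x_0\ep'_\beta-x_2\rho, $$
the projection of $\xi\ot Zv$ to $V_{\beta+e_3}$ vanishes for all $\xi$, $u$, and $v\in V_\beta$.

Regard $Z$ as a map from $S^1\ot(S^1)^*\ot V_\beta$ to $V_\beta$. On each summand $S^1\ot V_{\beta-e_i}$, $i=1,2,m$, it is a multiple of the Pieri projection. By Lemma~\ref{Pieri} all three multiples vanish, so $Z=0$.

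The highest weight vector of $V_\beta$ is $(s_1-s_2)^2$. Modulo the image of $E_{21}$,
$$ (s_1\partial_{s_1}-s_2\partial_{s_2})(s_1-s_2)^2\equiv-\frac{2(p-q)}{n-2}\,(s_1-s_2)^2. $$
To check this, use the functional taking the values $q(q-1)$, $-(p-1)(q-1)$, and $p(p-1)$ on $s_1^2$, $s_1s_2$, and $s_2^2$, which kills that image. Thus for $y$ diagonal, $\ep_\beta(y)$ acts on the highest weight vector by the weight
$$ \frac{p-q}{n-2}\,(ne_1-2e_2)+d\one. $$
As $m\ge3$, this weight and $\beta$ are independent modulo $\bC\one$. So $Z=0$ gives $x_0=x_1$ and $x_2=0$, and then $d=d'$, a contradiction.

\meno{\bf The case $w=0$.}
By~(\ref{third}), $d$ and $d'$ are both non-zero, and $g_1\xi=\chi\,\xi g_0$ on $N_a^\circ$, where $\chi:=d'/d\not=1$. Scale so that $g_0(1)=1$. Write $\bar\ep:=\theta_1-\theta_2$ and $K:=\chi g_0\bar\ep-\bar\ep g_0$. For $\xi$ and $u$ supported on the first two coordinates, (\ref{C}) becomes
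\begin{equation} \label{w0}
T(\xi)\rho=\xi K \mbox{\quad on $N_a^\circ$.}
\end{equation}

Let $W$ be the degree~1 component of $N_a^\circ$. On it $E_{12}$ is the sum of the coefficients; let $W_0$ be the kernel. The map $g_0$ preserves the sum of the coefficients and fixes
$$ \ell_0:=E_{21}1=as_0+ps_1+qs_2. $$
If $a\not=0$ it also fixes $s_0$, because $z_1s_0=z_21$ in $N^\circ_{a+1}$.

For $\ell\in W_0$, the coefficients of $\xi_1^2u_2$, $\xi_1^2u_1$, and $\xi_1\xi_2u_2$ in~(\ref{w0}) give in turn
$$ K(E_{12})\ell=0, \qquad (n-1)T(z_1)\ell=K(E_{11})\ell, \qquad T(z_1)\ell=K(E_{22})\ell. $$
Put $A:=s_1\partial_{s_1}-s_2\partial_{s_2}-(p-q)/n$. Then $\bar\ep\bigl(E_{11}-(n-1)E_{22}\bigr)=-nA$, and so
\begin{equation} \label{A}
\chi g_0A=Ag_0 \mbox{\quad on $W_0$.}
\end{equation}

If $q=0$, then $s_0$ and $\ell_0$ span $W$, so $g_0=1$ on $W$. As $A(s_1-s_0)\not=0$, this gives $\chi=1$, a contradiction. Thus $q\ge1$.

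We have $W=W_0\oplus\bC\ell_0$ and $A\ell_0\in W_0$. Hence the diagonal block of $A$ on $W_0$ has the same trace as $A$ on $W$, namely $-(p-q)\dim(W)/n$. By~(\ref{A}) this trace is unchanged by multiplication by $\chi$, so $p=q$. Let $\ell:=s_1-s_2\in W_0$. Taking the sum of the coefficients in~(\ref{A}) shows that if $\ell$ is an eigenvector of $g_0$, then its eigenvalue is $\chi$.

If $a\not=0$, then $g_0$ fixes $s_1+s_2-2s_0\in W_0$, which $A$ maps to $\ell$. So~(\ref{A}) gives $g_0\ell=\chi^{-1}\ell$, and $\chi=-1$.

If $a=0$, then $W_0=\bC\ell$, so $g_0\ell=\chi\ell$. The coefficient of $\xi_2^2u_1$ in~(\ref{w0}) gives
$$ T(z_2)\ell_0=p\,(\chi^2-1)\,s_0\ell. $$
The left side lies in an image of $S^1\ot S^n$, whose highest weight vectors have degree at most~1. It is therefore $E_{21}$ applied to a linear polynomial. If $p\ge2$, the coefficients of $s_1^2$ and $s_2^2$ force this polynomial to be a multiple of $s_0$. But $E_{21}s_0=ps_0(s_1+s_2)$, so again $\chi=-1$.

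Since $p=q$ and $\chi=-1$ mean that $\delta'=-\delta$, the only possibility for $w=0$ is $(a,p,q)=(0,1,1)$, with $dd'\not=0$.

\subsection{Length~2: the last two families} \label{Exceptions}
In both remaining cases, $N_a$ is $S^1\ot S^1=S^2\oplus\Lambda^2S^1$, up to the factor $V_{w\one}$. It is generated by $N_a^\circ$, so~(\ref{third}) holds on all of $N_a$. Hence for $w\not=0$, (\ref{C}) implies
\begin{equation} \label{PhiPhi}
g_1\Phi=\Phi'g_0.
\end{equation}
Conversely, (\ref{PhiPhi}) implies~(\ref{C}) if $T$ is defined by~(\ref{third}). Write $\iota_u:S^1\ot S^1\to S^1$ for contraction with $u$ in the first factor. Below, upper signs refer to $v\in S^2$ and lower signs to $v\in\Lambda^2S^1$.

\meno{\em Part~(v): $(a,p,q)=(1,1,0)$.} We have seen that $w\not=0$. Up to $V_{w\one}$, the module $N_2$ is $S^2\ot S^1=S^3\oplus V_{2e_1+e_2}$. The map $\Pi:\xi^2\ot\eta\mapsto\xi\eta\ot\xi$ acts on these summands by $1$ and $-\oh$, and
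$$ \Phi v=(h_0\pm h_1\Pi)(\xi^2\ot\iota_uv). $$
Thus the four components of $\Phi$ are fixed non-zero maps, multiplied by the entries of
$$ \begin{pmatrix} h_0+h_1 & h_0-h_1\\ h_0-\oh h_1 & h_0+\oh h_1\end{pmatrix}=\begin{pmatrix} 3w-4b & -w\\ -b & 2w-3b\end{pmatrix}. $$

Equation~(\ref{PhiPhi}) says that this matrix and its primed counterpart differ by scaling rows and columns. As $b\not=b'$, this holds if and only if no entry of either matrix vanishes and
$$ \frac{(3w-4b)(2w-3b)}{wb}=\frac{6w}{b}-17+\frac{12b}{w} $$
takes the same value at $b$ and $b'$. The last condition is $2bb'=w^2$. This involution exchanges $2w/3$ and $3w/4$, the values at which $b=2c$ and $b=3c$. Part~(v) follows.

\meno{\em Part~(iv): $(a,p,q)=(0,1,1)$.} For $w=0$ the stated condition is $dd'\not=0$, which we know to be necessary. For $w\not=0$ we have $H=-2d$, so again $dd'\not=0$. Moreover, (\ref{vector}) shows that $bc$ and $b'c'$ vanish together. If they did vanish, then $\{b,c\}=\{0,w\}=\{b',c'\}$, contrary to the standing assumption. This proves necessity.

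For sufficiency, define $A_1$ and $A_2$ from $S^2\ot S^1$ to $N_1=(S^1)^{\ot3}$ by
$$ A_1(\xi^2\ot\eta):=\xi\ot\xi\ot\eta, \qquad A_2(\xi^2\ot\eta):=\xi\ot\eta\ot\xi. $$
These injections agree on $S^3$, and their images meet only in $S^3$. Hence their restrictions to $V_{2e_1+e_2}$ form a basis of the 2-dimensional space $\Hom_{\gl_m}(V_{2e_1+e_2},N_1)$.

Suppose that $w\not=0$. We have $\Phi v=(h_1A_1\pm h_2A_2)(\xi^2\ot\iota_uv)$, and $h_1$, $h_2$, $h_1\pm h_2$, and their primed counterparts are non-zero. Let $g_0$ act by $x_\pm:=(h_1\pm h_2)/(h_1'\pm h_2')$. Let $g_1$ be the identity on $S^3$ and $\Lambda^3S^1$. On the remaining isotypic component, let it carry the basis $h_1A_1\pm h_2A_2$ to the basis $x_\pm(h_1'A_1\pm h_2'A_2)$. Then~(\ref{PhiPhi}) holds.

Suppose that $w=0$. Let $g_0$ be $1$ on $S^2$ and $\chi=d'/d$ on $\Lambda^2S^1$, and let $g_1:=\chi(1\ot g_0)$. Since $\theta_1-\theta_2$ exchanges $S^2$ and $\Lambda^2S^1$, the left side of~(\ref{C}) vanishes on $\Lambda^2S^1$. On $v\in S^2$ it is $(\chi^2-1)(A_1-A_2)(\xi^2\ot\iota_uv)$, while
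$$ \xi\ot\rho v=(A_1+A_2)(\xi^2\ot\iota_uv). $$
As $A_1+A_2$ is injective, a map $T$ solving~(\ref{C}) exists. This completes the proof of Theorem~\ref{two}. \qed

\subsection{Lengths $l\ge3$}

\begin{lemma} \label{forms}
If $J\cong J'$, then $Q'_j$ is a non-zero multiple of $Q_j$ for $j=a,\ldots,k-2$. Under the standing assumption, (\ref{Qvalue}) then vanishes for all of these $j$.
\end{lemma}

\begin{proof}
The identity $\phi L(X)=L'(X)\phi$ involves only a finite jet of $X$, so it holds also for $X_\pm:=e^{\pm\xi(x)}\partial_u$. The product $L(X_+)L(X_-)$ commutes with translations. It therefore preserves $N$, on which $\phi$ acts by $g$.

We compute this product on $N$ from~(\ref{action}). The terms $X_+^{(1)}X_-^{(1)}$ and $X_+^{(2)}X_-^{(2)}$ have degree at most~2 in $\xi$. Writing $D:=\sum_iu_i\partial_{z_i}$, the two cross terms add up to
$$ -e^{\xi(z)}(D+\rho_1)(D+\rho_2)-e^{-\xi(z)}(D-\rho_1)(D-\rho_2). $$
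The part of degree~4 in $\xi$ is $-\Omega/12$, where
$$ \Omega:=\xi^4D^2+4\,\xi^3(\rho_1+\rho_2)D+12\,\xi^2\rho_1\rho_2. $$
Hence $g\Omega=\Omega'g$. The coefficient of $v_{j+2}$ in $\Omega v_j$ is $\xi_1^2Q_j(y)$, where $y_i=\xi_iu_i$. Since $v_j$ and $v_{j+2}$ span their weight spaces, the first statement follows.

Twisting does not change~(\ref{Qvalue}). So if this number is non-zero, then $Q_j'=Q_j$. The linear forms $\lambda'$ and $\nu'$ then have the same sum and product as $\lambda$ and $\nu$, so the two pairs are equal or conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
Assume that the modules are equivalent, and suppose first that $k\not\in\bZ$. The values of~(\ref{Qvalue}) at $j+1$ and $j$ differ by $2j+4(p+q)\not=0$, so Lemma~\ref{forms} forces $l=3$. For $m=2$ the lemma now contradicts our hypothesis. For $m\ge3$, Lemma~\ref{jets} shows that the equivalence induces one in length~2. Then $p=q=0$ by Theorem~\ref{two}, and~(\ref{Qvalue}) is $j(j-1)\not=0$, again a contradiction.

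Thus $k\in\bN$. At $j=k-2$ all three terms of~(\ref{Qvalue}) are non-negative. They vanish only if $k=3$ and $p=q=0$, or $k=2$ and $q=0$.

Suppose that $k=2$, $q=0$, and $p>0$. Then $Q_0=12c\,\one(y)\lambda(y)$, so $c'(\lambda+t\one)=\gamma c\lambda$ for some $\gamma\not=0$. As $\lambda$ is not scalar and $t\not=0$, this gives $c'=c=0$, which is absurd.

It remains to treat scalar weights with $k=2$ or~$3$. By Pieri's rule, $\phi_r(\eta)$ acts on $N_j$ as $f_{j,r}\,\eta^r$ for some scalar $f_{j,r}$. The component $N_j\to N_{j+r}$ of~(\ref{master}) is a combination of the operators
$$ \eta(u)\,\xi^2\eta^{r-2}\quad (r\ge2), \qquad \xi^2\eta^{r-1}D\quad (j\ge1), \qquad \xi(u)\,\xi\eta^{r-1}. $$
These are linearly independent for $m\ge2$. So~(\ref{master}) amounts to the following equations, for $r\ge1$ and $a\le j\le k-r$:
\begin{equation} \label{scalar} \begin{aligned}
rf_{j,r}&=f_{j,r-1} && (r\ge2),\\
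2rf_{j,r}+f_{j+1,r-1}&=f_{j,r-1} && (j\ge1),\\
rwf_{j,r}+bf_{j+1,r-1}&=b'f_{j,r-1}.
\end{aligned} \end{equation}

Let $k=3$. At $(j,r)=(1,2)$ we obtain $f_{1,1}=-f_{2,1}=2f_{1,2}$ and $(c-b')f_{1,2}=0$. The pairs are not conjugate, so $b'\not=c$ and $f_{1,1}=0$. Then $(j,r)=(1,1)$ gives $f_{2,0}=f_{1,0}$ and $b=b'$, a contradiction.

Let $k=2$. At $(j,r)=(1,1)$ we obtain $df_{2,0}=d'f_{1,0}$, so $dd'\not=0$. By Lemma~\ref{forms}, $bc$ and $b'c'$ vanish together, and as before the standing assumption implies that neither vanishes. Conversely, under these conditions
$$ f_{0,0}=\frac{bcd'}{b'c'}, \quad f_{1,0}=d, \quad f_{2,0}=d', \quad f_{1,1}=-t, \quad f_{0,1}=2f_{0,2}=\frac{bt}{c'} $$
is a solution of~(\ref{scalar}) with all $f_{j,0}$ non-zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{full}]
The Euler field acts on the constant coefficient operators homogeneous of order $j$ by $|\mu|-|\lambda|-j$. Hence the argument of Lemma~\ref{jets}(i) shows that an equivalence and its inverse preserve the order filtration. Apply Proposition~\ref{symbols} and Theorem~\ref{long} to $\D^3_{\lambda,\mu}$.
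\end{proof}

\subsection{Manifolds}

\begin{proof}[Proof of Proposition~\ref{manifolds}]
By Peetre's theorem (see \cite{KMS93}), an isomorphism of sheaves and its inverse are differential operators on a small coordinate ball. They commute with the $\partial_i$, so they have constant coefficients. Hence they define mutually inverse equivalences of the polynomial modules.

Conversely, a polynomial equivalence and its inverse are differential operators, by the proof of Lemma~\ref{jets}. They commute with all smooth vector fields, because this condition involves only finite jets. The groups of finite jets of orientation-preserving diffeomorphisms fixing the origin are connected, so these operators commute with all orientation-preserving changes of coordinates. They therefore patch together over $M$.
\end{proof}

\section{Remarks} \label{Remarks}

In integral orders we have so far considered only differential operators. Lemma~\ref{forms} also settles the pseudodifferential subquotients of integral order, provided that they are long enough.

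\begin{prop}
Let $m\ge2$, $l\ge7$, and $k,k'\in\bC$. Then $\Psi^k_{\lambda,\mu}/\Psi^{k-l}_{\lambda,\mu}$ and $\Psi^{k'}_{\lambda',\mu'}/\Psi^{k'-l}_{\lambda',\mu'}$ are equivalent if and only if $k=k'$ and the two pairs of weights are equal or conjugate.
\end{prop}

\begin{proof}
In the basis $z^\beta/\prod_i\Gamma(\beta_i+1)$ dual to the $\partial^\beta$, the operators $z_i$ and $\partial_{z_i}$ have coefficients polynomial in $\beta$. These formulas define the dual module $J$ for all $k\in\bC$. Lemma~\ref{jets} and the character argument of Proposition~\ref{symbols} are unchanged, and Lemma~\ref{forms} holds with $(j+1)(j+2)Q_j$ in place of $Q_j$. The quartic $(j+1)(j+2)Q_j(e_1-e_m)$ cannot vanish at all of the $l-2\ge5$ values of $j$.
\end{proof}

The main case left open is $m=l=2$. Lemma~\ref{criterion} is valid there, and so are the constructions of all five families in Theorem~\ref{two}. However, (\ref{third}) requires a third coordinate, and we expect further exceptional equivalences in the plane. For $m=2$ and $l=3$, Theorem~\ref{long} omits at most two non-integral orders for each $(p,q)$.

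Finally, the problem in \cite{Co09} also allows tensor field modules with completely reducible fibers. Their subquotients are direct sums of the modules classified here. To classify such sums, one would need to know how our modules decompose into indecomposables, which we have not determined.

\end{document}
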